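\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bdry}{\partial}
\newcommand{\eps}{\varepsilon}

\newcommand{\pf}[1]{\noindent{\bf Proof#1:\ }}
\newcommand{\defn}{\medskip\noindent{\bf Definition:\ }}
\newcommand{\note}{\medskip\noindent{\bf Note:\ }}
\newcommand{\QED}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{External angles and the realization of principal nest types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  {\it P\'erez showed that every admissible sequence of finite combinatorial
  types occurs in the principal nest of a quadratic polynomial, and described
  the corresponding parameters by nested parapieces. We give a short proof in
  which each level is realized by choosing one external angle. It rests only
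  on the classical theory of rational rays.}
\end{abstract}

\maketitle

\section{Introduction}

We will be concerned with the return patterns that the critical orbit of a
quadratic polynomial can display. Such a pattern is recorded by Lyubich's
{\it principal nest} \cite{L2}. Every level of the nest has one central piece
and possibly some lateral ones, and each piece has an itinerary through the
level before.

For real maps, Lyubich proved in \cite{L1} that all admissible sequences of
itineraries occur. P\'erez found the complex counterpart, using a system of
labeled {\it frames} to locate the pieces
\cite[Theorem 3.6 and Corollary 3.7]{P}. Our purpose is to give a simpler
proof of his result:

\medskip\noindent{\bf Theorem: }{\it Every admissible, irreducible sequence of
  finite weak types is displayed by a quadratic polynomial. The parameters
  that display it are the points in the intersections of a family of nested
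  sequences of parapieces, with $2^n$ parapieces at each lateral level $n$.
  Over each parapiece, the first returns to the last central piece form a
  full quadratic-like family.}
\medskip

Irreducibility means that no listed piece is superfluous. It is tacit in
\cite{P}, and Lemma \ref{lemma:Used} shows that it is necessary.

The proof in \cite{P} steers the critical value through a succession of full
families of return maps, and counts the outcomes by the symmetries of frames.
It relies on the correspondence between puzzle and parapuzzle, which is
quoted, and on Lyubich's renormalization of holomorphic families \cite{L3}.
We use instead that the points with a given itinerary occupy a set of
external angles which does not depend on the parameter. If $\theta$ is one of
these angles, {\it any parameter on the ray of angle $\theta$ has the desired
itinerary.} Thus every level is realized outside the Mandelbrot set, which is
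reached in the limit. We need no argument principle, no extension of
holomorphic motions to the plane and no generalized quadratic-like families.
Frames enter only to compare definitions, and fullness is a consequence of
the construction rather than its engine.

\subsection{Background and organization}
Section \ref{sect:Basics} states the three facts on rays that we assume, and
derives from them all that we need about puzzles. Proposition
\ref{prop:Angles} is a form of the correspondence of Douady, Hubbard and
Yoccoz (compare \cite{H}, \cite{R}, \cite{ALS}). It is well known, and we
include a proof along the usual lines. Separating preimages by a diameter, as
in Lemma \ref{lemma:Pull}, is the standard device of kneading theory (see
\cite{S}). The coding of landing domains by words and their persistence over
a parapiece appear in \cite{L3}, and irreducibility comes from \cite{L1}.
Our contribution is to show that these elementary tools suffice.

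Section \ref{sect:Types} defines types, relates them to frames and proves the
main result (Theorem \ref{thm:Main} and Corollary \ref{corol:Infinite}).
Section \ref{sect:Example} contains an example. The winding number that gives
fullness is computed in an appendix.

\section{Basics in Complex Dynamics}\label{sect:Basics}

\subsection{External rays and wakes}
Let $f=f_c:z\mapsto z^2+c$, with iterates $f^i$, Green function $G_c$ and
B\"ottcher coordinate $\varphi_c$. We write $r_t$ for the dynamical ray of
angle $t$, and $R_t$ for the ray of the Mandelbrot set $M$. Angle and
potential together are called {\bf external coordinates}. The following facts
are due to Douady and Hubbard \cite{DH1}. For {\bf E2} see also
\cite[Theorems 1.1 and 1.2]{M} and \cite[\S2]{S}; for {\bf E3} see
\cite[Theorem 1.1]{S}.

\begin{itemize}
  \item[\bf E1] The map $c\mapsto\varphi_c(c)$ is a conformal isomorphism
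    $\mathbb{C}\setminus M\to\mathbb{C}\setminus\overline{\mathbb{D}}$. Thus
    a parameter $c\notin M$ has the same external coordinates as the critical
    value of $f_c$.

  \item[\bf E2] Let $A_0$ be the cycle of angles with rotation number
    $p/q\neq0$ under doubling, and $(t^-,t^+)$ its shortest complementary
    arc. The rays $R_{t^\pm}$ land together at a parabolic parameter and
    bound an open {\bf wake} $W$, which contains $R_t$ for $t\in(t^-,t^+)$.
    For $c\in W$, the rays $r_t$ with $t\in A_0$ are the rays that land at a
    repelling fixed point $\alpha$, and the critical value lies between
    $r_{t^-}$ and $r_{t^+}$. These rays and $\alpha$ move holomorphically
    over $W$, preserving external coordinates.

  \item[\bf E3] If $t$ is strictly preperiodic, $R_t$ lands at a parameter
    for which $0$ is strictly preperiodic. For any parameter $c$ of this kind
    and any rational $s$, the ray $R_s$ lands at $c$ if and only if $r_s$
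    lands at the critical value of $f_c$.
\end{itemize}

\subsection{Puzzle and parapuzzle}
Fix a wake $W$. For $c\in W$ let $\Gamma_0[c]$ be the star formed by $\alpha$
and its $q$ rays, and put
$$
  \Gamma_m[c]=f_c^{-m}(\Gamma_0[c]),\qquad A_m=\{t\mid 2^mt\in A_0\}.
$$
Both sets increase with $m$. Let $H_m$ be the union of the rays
$R_t\subset W$ with $t\in A_m$, together with their landing points. These
angles are strictly preperiodic, so the landing points lie in $W$. For
$c\in W$ we have
\begin{equation}\label{eqn:Graph}
  c\in H_m\iff c\in\Gamma_m[c].
\end{equation}
For $c\notin M$ this follows from {\bf E1}. For $c\in M$ it follows from
{\bf E3}, since $f_c^m(c)=\alpha$ makes $0$ strictly preperiodic.

\defn The components of $\mathbb{C}\setminus\Gamma_m[c]$ are the
  {\bf sectors} of depth $m$, and those of $W\setminus H_m$ are the
  {\bf parasectors} of depth $m$. For such a region $P$, we denote by
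  $\angle P$ the set of angles of the rays that lie in $P$ near infinity. The
  part of $P$ with potential less than $\eta_m=2^{-m}\log2$ is its
  {\bf piece}, or its {\bf parapiece}.
\medskip

These are the interiors of the usual pieces and parapieces of Yoccoz. We work
with sectors, which make sense for all $c\in W$, and truncate them when
compactness is needed. For a bounded orbit it makes no difference.

Sectors are simply connected, and $f$ maps a sector of depth $m\geq1$ properly
onto one of depth $m-1$, doubling its angles. In particular $\angle P$ is
never empty. Two sectors are nested or disjoint, so inclusions between sectors
can be read from their depths and angles.

\defn A sector $P$ is {\bf stable} on a set $S\subset W$ if for every
  $c\in S$ there is a sector $P[c]$ with the depth and the angles of $P$.

\begin{prop}\label{prop:Angles}
  Let $S$ be a parasector of depth $m$.
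  \begin{enumerate}
    \item $\Gamma_{m+1}[c]$ moves holomorphically over $S$, preserving
      external coordinates. Hence the sectors of depth at most $m+1$ are
      stable on $S$.
    \item Every ray $R_t\subset S$ with $t\in A_{m+1}$ lands at a point of
      $S$.
    \item For $c\in S$, the sector $X$ of depth $m$ that contains the critical
      value satisfies $\angle X=\angle S$.
  \end{enumerate}
\end{prop}

\pf{} (1) By \eqref{eqn:Graph}, the forward invariant set $\Gamma_{m+1}[c]$
  does not contain $0$, so it contains no critical point of $f_c^{m+1}$.
  It therefore consists of disjoint copies of the star $\Gamma_0[c]$, and the
  motion of the star lifts to them. The lift is single valued because each leg
  is identified by its angle.

  (2) Here $2^mt\in A_1\setminus A_0$, so $r_{2^mt}$ lands at $-\alpha$. If
  $R_t$ lands at $c_0$, then $f_{c_0}^m(c_0)=-\alpha$ by {\bf E3}. Thus
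  $c_0\notin H_m$, and $c_0\in S$.

  (3) For $m=0$ this is {\bf E2}. Assume it for $S$, and let $t$ and $c_0$ be
  as in (2). By {\bf E3}, $R_s$ lands together with $R_t$ if and only if $r_s$
  lands together with $r_t$ for the parameter $c_0$. By (1), the last
  condition is the same for all parameters in $S$. So the rays with angles in
  $A_{m+1}$ land in the same pattern in $S$ and in $X$, and cut these two
  regions into parts with the same sets of angles.

  Let $S'$ be one of the parts of $S$. As $c$ moves in $S'$ the critical value
  never meets $\Gamma_{m+1}[c]$, so it stays in the same part of $X$. Taking
  $c$ on a ray $R_\theta\subset S'$, we see from {\bf E1} that this is the
  part with the angle $\theta$.
\QED

In the next three lemmas $S$ is a parasector, $X$ is the sector of the same
depth around the critical value, and $V=f^{-1}(X)$ is the sector of the next
depth around $0$. The first lemma is the only means by which we will move the
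parameter.

\begin{lemma}\label{lemma:Transfer}
  If a deeper sector $L\subset X$ is stable on $S$, then
  $\{c\in S\mid c\in L[c]\}$ is a parasector with the depth and the angles of
  $L$.
\end{lemma}

\pf{} Choose $\theta\in\angle L\subset\angle S$. The ray $R_\theta$ lies in a
  parasector $S'\subset S$ of the same depth as $L$. For $c\in R_\theta$ we
  have $c\in L[c]$ by {\bf E1}. By Proposition \ref{prop:Angles}(3) it follows
  that $\angle S'=\angle L$, and then that $c\in L[c]$ throughout $S'$.
  Conversely, if $c\in L[c]$ then by \eqref{eqn:Graph} the parameter $c$ lies
  in some parasector of that depth. This parasector has the angles of $L$, so
  it is $S'$.
\QED

\begin{lemma}\label{lemma:Pull}
  If $P$ is stable on $S$ and disjoint from $X$, then $f^{-1}(P)$ consists of
  two opposite sectors, both stable on $S$.
\end{lemma}

\pf{} For every $c\in S$ the sector $P[c]$ is simply connected and omits the
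  critical value, so its preimage has two components $\pm Q$. They are
  disjoint from $V$. Fix $\theta\in\angle S$. The connected set $V$ contains
  the ends of the rays with angles $\theta/2$ and $(\theta+1)/2$, so
  $\angle Q$ lies in one of the half circles bounded by these angles, and
  $\angle(-Q)$ lies in the other. Thus $\angle Q$ and $\angle(-Q)$ are
  obtained by halving $\angle P$ and splitting the result along this diameter.
  This recipe does not involve $c$.
\QED

Suppose that the orbit of $z$ first enters $V$ at time $i\geq0$. The component
$L$ of $f^{-i}(V)$ around $z$ is called a {\bf landing domain} of $V$. The
sectors $L,\ldots,f^{i-1}(L)$ are deeper than $V$ and not contained in it, so
they are disjoint from it. It follows that $f^i:L\to V$ is conformal, and that
distinct landing domains are disjoint.

\begin{lemma}\label{lemma:Landing}
  Every landing domain of $V$ is stable on $S$, and is a landing domain for
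  all $c\in S$.
\end{lemma}

\pf{} $V$ is stable by Proposition \ref{prop:Angles}(1). The sectors
  $f^i(L),\ldots,f(L)$ are disjoint from $X$, because $V=f^{-1}(X)$. Apply
  Lemma \ref{lemma:Pull} to each of them in turn. Disjointness from $V$ is
  read from the angles, so it persists.
\QED

\subsection{Principal nest}
Number the sectors of depth $0$ so that $0\in Y_0$, $c\in Y_1$ and
$f(Y_j)=Y_{j+1}$ for $j\neq0$, with indices modulo $q$. At depth $1$, the
sector $Y_0$ splits into $Y=f^{-1}(Y_1)$ and the sectors $Z_j=-Y_j$,
$j\neq0$. The closure of each $Z_j$ lies in $Y_0$.

The nest is defined when, for some $k\geq1$ and $\nu\neq0$,
$$
  f^{jq}(0)\in Y\quad(0<j<k),\qquad f^{kq}(0)\in Z_\nu.
$$
It starts with the sector $V^0$ of depth $kq+1$ around $0$. By Proposition
\ref{prop:Angles}, this condition holds on a whole parasector $S^0$ with the
angles of $f(V^0)$. We call $S^0$ an {\bf initial} parasector. There is one
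for every $k$ and $\nu$. Indeed, $2^{q-1}\angle Y_1=2^q\angle Y=\angle Y_0$,
so some irrational $\theta\in\angle Y_1$ has $2^{jq-1}\theta\in\angle Y$ for
$0<j<k$ and $2^{kq-1}\theta\in\angle Z_\nu$, and we can take $c\in R_\theta$.

Given $V^{n-1}$, the {\bf domains of level} $n$ are the components of
$f^{-1}(L)$, where $L\subset f(V^{n-1})$ is a landing domain of $V^{n-1}$.
Their union carries the first return map $g_n$ to $V^{n-1}$. If $c\in L$ there
is one component, the {\bf central} domain $V^n$, which $g_n$ maps two to one
onto $V^{n-1}$. Any other $L$ gives two opposite {\bf lateral} domains, which
$g_n$ maps conformally onto $V^{n-1}$. The level $n$ is {\bf central} if
$g_n(0)\in V^n$, and {\bf lateral} otherwise.

\begin{lemma}\label{lemma:Strict}
  Let $L$ be a sector of depth $m$ with $f^{m-1}(L)=Z_\nu$. Its piece is
  compactly contained in a piece of depth $m-1$. A parapiece with the depth
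  and the angles of $L$ is compactly contained in a parapiece of depth $m-1$.
\end{lemma}

\pf{} Since $\overline{Z_\nu}$ misses $\Gamma_0$, the closure of $L$ misses
  $\Gamma_{m-1}$. As $\eta_m<\eta_{m-1}$, this proves the first claim. It also
  shows that the endpoints of $\angle L$ are not in $A_{m-1}$, so the second
  claim follows from Proposition \ref{prop:Angles}(2).
\QED

The lemma applies to every $V^n$ and every $f(V^n)$, since these are pull
backs of $Z_\nu$.

\section{Combinatorial types}\label{sect:Types}

\subsection{Itineraries and sides}
Let $z\in V^n$ be a point that returns to $V^n$. For $n\geq1$, its
{\bf itinerary} is the list of the lateral domains of level $n$ that its orbit
visits before the first return. For $n=0$ there is no such list, and we take
as itinerary the landing domain of $V^0$ that contains $f(z)$, named by its
angles.

\begin{lemma}\label{lemma:Words}
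  Let $w$ be a finite, possibly empty, list of lateral domains of level
  $n\geq1$. The points of $V^n$ with itinerary $w$ form the set
  $f^{-1}(L_w)$, for a single landing domain $L_w\subset f(V^n)$ of $V^n$.
\end{lemma}

\pf{} The first landing map takes $f(V^n)$ conformally onto $V^{n-1}$, and
  $g_n$ does the same to each entry of $w$. The pull back of $V^n$ by the
  composition of these maps is $L_w$.
\QED

At level $0$ we put $L_w=w$. Every itinerary other than that of $0$ now
belongs to exactly two domains of the next level, which are opposite. We tell
them apart by calling one {\sf l} and the other {\sf r}; this is the
{\bf side} of the domain. Any rule for sides will do, provided that it depends
only on the angles of the two domains and on the combinatorics of lower
levels. For instance, we can use the half circles in the proof of Lemma
\ref{lemma:Pull}.

\defn A {\bf type} of level $0$ consists of an initial parasector $S^0$ and an
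  itinerary $\kappa_0$ of level $0$, that is, a landing domain of $V^0$ in
  $f(V^0)$. A finite {\bf type} of level $n\geq1$ consists of
  \begin{itemize}
    \item pairs $(w^n_j,s^n_j)$ for $1\leq j\leq m_n$, where $w^n_j$ is an
      itinerary of level $n-1$ and $s^n_j$ is a side;
    \item a word $\kappa_n$, possibly empty, in the letters $1,\ldots,m_n$.
  \end{itemize}
  The finite words in these letters are the itineraries of level $n$. The type
  is {\bf admissible} if the pairs are distinct and $w^n_j\neq\kappa_{n-1}$
  for all $j$.

\defn A parameter $c\in S^0$ {\bf follows} a sequence of admissible types up
  to level $n$ if, for each $i\leq n$, the point $0\in V^i$ has itinerary
  $\kappa_i$. Here the letter $j$ of level $i$ stands for the lateral domain
  $V^i_j$ with itinerary $w^i_j$ and side $s^i_j$. The parameter
  {\bf satisfies} the types up to level $n$ if, in addition, the first return
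  of $0$ to $V^n$ falls in the piece of $V^n$.
\medskip

Admissibility says only that the $V^n_j$ are distinct lateral domains. Level
$n\geq1$ is central exactly when $\kappa_n$ is empty.

\begin{prop}\label{prop:Realize}
  The parameters that follow a sequence of admissible types up to level $n$
  form a single parasector $S^{n+1}$, with the depth and the angles of
  $f(V^{n+1})$. Those that satisfy it form the parapiece $\Delta^{n+1}$ of
  $S^{n+1}$.
\end{prop}

\pf{} Suppose that $S^n$ has been constructed, and that for each itinerary $w$
  of level $n$ the depth and angles of $L_w$ do not depend on $c\in S^n$. For
  $n=0$ this holds by Lemma \ref{lemma:Landing}.

  The point $0$ has itinerary $\kappa_n$ exactly when $c\in L_{\kappa_n}[c]$.
  By Lemma \ref{lemma:Transfer} this condition defines a parasector
  $S^{n+1}$, on which $f(V^{n+1})=L_{\kappa_n}$.

  Each $L_w$ with $w\neq\kappa_n$ is disjoint from $L_{\kappa_n}$. By Lemma
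  \ref{lemma:Pull}, the domains $V^{n+1}_j$ have constant depth and angles on
  $S^{n+1}$. So do the landing domains of $V^{n+1}$, by Lemma
  \ref{lemma:Landing}. The itinerary that corresponds to a landing domain is
  determined by the inclusions of its iterates in $V^n$ and in the
  $V^{n+1}_j$, so it is constant too. This completes the induction.

  Finally, the potential doubles at each iterate. Hence the return falls in
  the piece of $V^n$ exactly when $G_c(c)<\eta_m$, where $m$ is the depth of
  $L_{\kappa_n}$.
\QED

It remains to decide which lateral domains the critical orbit visits in the
long run.

\defn In an infinite sequence of types, $V^n_j$ is {\bf used} if $j$ occurs in
  $\kappa_n$ or, recursively, in the itinerary of a used domain of level
  $n+1$. The sequence is {\bf irreducible} if all the listed domains are used.
  A parameter $c\in M$ {\bf displays} the sequence if it follows it at all
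  levels, and the lateral domains visited by the critical orbit are exactly
  the listed ones.

\begin{lemma}\label{lemma:Used}
  If $c$ follows an infinite sequence of admissible types, the lateral domains
  visited by the critical orbit are exactly the used ones.
\end{lemma}

\pf{} A used domain is visited, by induction along the finite chain that leads
  from it to some $\kappa_i$. For the converse we show that a point
  $f^t(0)\in V^{n-1}\setminus V^n$ lies in a used domain of level $n$. We use
  induction on $t$, for all $n\geq1$ at once. Let $u<t$ be the last time with
  $f^u(0)\in V^n$. This point lies in $V^{n+1}$ or, by the induction
  hypothesis, in a used domain of level $n+1$. In both cases every letter of
  its itinerary names a used domain. Since the time $t$ precedes its return to
  $V^n$, the point $f^t(0)$ lies in one of them.
\QED

A polynomial with an infinite nest that visits finitely many domains at each
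level displays its own sequence of types. By the lemma this sequence is
irreducible, and it is clearly admissible. So neither hypothesis can be
dropped from the main theorem.

\subsection{Frames}
We check now that the definitions above cover the types of \cite{P}. For
$n\geq1$, the frame $F_{n+1}$ is a finite family of puzzle pieces in
$V^{n-1}$, called cells, and each piece of level $n$ lies in one cell. The
frame $F_2$ is constructed directly, and $F_{n+2}$ is the pull back of
$F_{n+1}$ by $g_n:V^n\to V^{n-1}$. A cell labeled $\tau$ pulls back to one
cell ${\sf 0}\tau$ if it contains $g_n(0)$, and to two opposite cells
${\sf l}\tau$ and ${\sf r}\tau$ otherwise. Exchanging {\sf l} and {\sf r}
reverses the orientation of the frame. Each lateral domain of level $n$
carries the conformal pull back of $F_{n+1}$, with unchanged labels.

A framed type gives, for each piece of level $n+1$, its itinerary and the
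label of the cell that it occupies at each step. The condition
\cite[(3.2)]{P} requires $g_n$ to map each of these cells over the next domain
of the itinerary. This dictates the labels. At a step inside a lateral domain,
the label is that of the cell of $F_{n+1}$ which holds the next domain. At the
first step it is this label preceded by one symbol, and the symbol is {\sf 0}
exactly when that cell holds $g_n(0)$. Only the choice between {\sf l} and
{\sf r} is left free. At level $1$, for which \cite{P} defines no itineraries,
we have allowed every finite family of domains.

So let us name the sides of two opposite domains after the opposite cells that
contain them, and use any rule when both lie in the central cell. This is a
legitimate rule. Indeed, the cells of $F_{n+1}$ have depth at most that of
$V^n$: this holds for $F_2$ by construction, and persists because the return
times of $0$ do not decrease. By Proposition \ref{prop:Angles}(1), the frame
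$F_{n+1}$ is then the same throughout $S^n$.

With this rule, an admissible framed type becomes an admissible type in our
sense as soon as sides are chosen for its lateral pieces in central cells. By
induction on the level, a polynomial that follows this type carries all the
prescribed labels. Reversing a frame amounts to exchanging the sides at one
level.

\subsection{Combinatorial classification}
Let $T$ be a sequence of admissible types. For
$\eps=(\eps_1,\eps_2,\ldots)\in\{+,-\}^{\mathbb{N}}$, let $T^\eps$ be the
sequence obtained by exchanging {\sf l} and {\sf r} at each level $i$ with
$\eps_i=-$. This affects neither admissibility nor irreducibility. We write
$\Delta^{n+1}(\eps)$ for the parapiece that Proposition \ref{prop:Realize}
assigns to $T^\eps$ at level $n$.

\defn The sequences $T^\eps$ make up the {\bf weak type} of $T$. A parameter
  satisfies or displays $T$ {\bf weakly} if it satisfies or displays some
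  $T^\eps$.

\begin{thm}\label{thm:Main}
  Let $T$ be admissible up to level $n\geq1$, and let $\Delta=\Delta^n(\eps)$
  be one of the parapieces formed by the parameters that satisfy it weakly up
  to level $n-1$. Let $\ell$ be the last lateral level before $n$, or $0$ if
  there is none, and put
  $$
    r=\begin{cases}
        1 & \text{if level $n$ is central,}\\
        2^{n-\ell} & \text{if level $n$ is lateral.}
      \end{cases}
  $$
  Then the parameters of $\Delta$ that satisfy $T$ weakly up to level $n$ form
  exactly $r$ disjoint parapieces $\Delta'\Subset\Delta$. Over each $\Delta'$,
  the first returns $g_{n+1}:V^{n+1}\to V^n$, restricted to the pieces, form a
  full DH quadratic-like family.
\end{thm}

\pf{} Each orientation gives one parapiece by Proposition \ref{prop:Realize},
  and $\Delta^{n+1}(\eps)\Subset\Delta^n(\eps)$ by Lemma \ref{lemma:Strict}.
  Fullness is Proposition \ref{prop:Full} below. The count follows by applying
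  the next claim at levels $n-1$ and $n$.

  {\it Let $\lambda$ be the last lateral level up to $n$, or $0$ if there is
  none. Then $\Delta^{n+1}(\eps)$ and $\Delta^{n+1}(\eps')$ coincide if
  $\eps_i=\eps'_i$ for all $i\leq\lambda$, and are disjoint otherwise.}

  The first half is clear, since at a central level $i$ the only condition is
  $g_i(0)\in V^i$, which involves no sides. For the second half, let
  $i\leq\lambda$ be the first level at which $\eps$ and $\eps'$ differ. The
  two sequences agree below level $i$, so they give the name $V^i_j$ to
  opposite domains. It is enough to find a time at which both send the
  critical orbit to $V^i_j$, with the same $j$.

  Let $h\geq i$ be the first lateral level from $i$ on. Then $g_i,\ldots,g_h$
  have the same central branch $g$, and $g(0)$ lies in the domain of level $h$
  named by the first letter of $\kappa_h$. If $h>i$, the itinerary of this
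  domain differs from the empty word $\kappa_{h-1}$. So it has a first letter,
  which names the lateral domain of level $h-1$ containing $g^2(0)$.
  Continuing in this way we get $g^{h-i+1}(0)\in V^i_j$, where $j$ is
  determined by the itineraries alone.
\QED

\begin{corol}\label{corol:Infinite}
  Let $T$ be an infinite, admissible and irreducible sequence of finite types.
  The set of parameters that display $T$ weakly is
  $$
    \bigcup_\eps\,\bigcap_n\Delta^n(\eps)=\bigcap_n\,\bigcup_\eps\Delta^n(\eps).
  $$
  Each $\bigcap_n\Delta^n(\eps)$ is nonempty, compact and connected, and there
  are exactly $2^n$ parapieces $\Delta^{n+1}(\eps)$ at every lateral level
  $n$. If infinitely many levels are lateral, different $\eps$ give disjoint
  intersections.
\end{corol}

\pf{} Since $\Delta^{n+1}(\eps)\Subset\Delta^n(\eps)$, the intersection equals
  that of the closures, so it is nonempty, compact and connected. It lies in
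  $M$ because $\eta_m\to0$. By Proposition \ref{prop:Realize} it consists of
  the parameters of $M$ that follow $T^\eps$ at all levels, and by Lemma
  \ref{lemma:Used} these are the ones that display $T^\eps$. The two sides of
  the formula agree because, for fixed $c$, the sets
  $\{\eps\mid c\in\Delta^n(\eps)\}$ are compact and nested. The remaining
  assertions follow from the claim in the previous proof.
\QED

\note Three conventions should be kept in mind when comparing with \cite{P}.

  \begin{enumerate}
    \item There, $\kappa_n$ appears one level later, as the itinerary of the
      central piece, and $g_n$ denotes at times the return to $V^{n-1}$ and at
      times the return to $V^n$. The second of these is full over $\Delta'$.
      The first is full over $\Delta$, again by Proposition \ref{prop:Full}.
    \item At a finite level, the listed domains exist but need not have been
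      visited yet. The construction in \cite{P}, which visits them in turn,
      corresponds to the choice $\kappa_n=12\ldots m_n$.
    \item We count with the data of level $0$, the itineraries and all sides
      specified, up to one reversal at each level $n\geq1$. A description may
      record less, for example by leaving open the side of a piece in a
      central cell. Its parameters are then the union of the sets in Corollary
      \ref{corol:Infinite} over all ways of supplying the missing data.
  \end{enumerate}

\section{An example}\label{sect:Example}

The proof of Lemma \ref{lemma:Pull} computes the angles of all the parapieces.
Take $p/q=1/2$ and $k=\nu=1$, so that
$$
  \angle S^0=\left(\tfrac5{12},\tfrac7{12}\right),\qquad
  \angle V^0=\left(\tfrac5{24},\tfrac7{24}\right)\cup
             \left(\tfrac{17}{24},\tfrac{19}{24}\right).
$$
Halving and splitting along the diameter $\{\frac14,\frac34\}$, we find
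landing domains $L$ and $L'$ in $f(V^0)$, with landing times $4$ and $2$:
$$
  \angle L=\left(\tfrac{173}{384},\tfrac{175}{384}\right)\cup
           \left(\tfrac{209}{384},\tfrac{211}{384}\right),\qquad
  \angle L'=\left(\tfrac{41}{96},\tfrac{43}{96}\right)\cup
            \left(\tfrac{53}{96},\tfrac{55}{96}\right).
$$
Put $\kappa_0=L$, so that $\Delta^1$ is bounded by the parameter rays at the
four endpoints of $\angle L$. At every level $n\geq1$ list one lateral domain
and let $\kappa_n=1$. Give this domain the itinerary $L'$ if $n=1$, and the
empty itinerary if $n\geq2$.

The sequence is admissible and irreducible, and all its levels are lateral.
The central and lateral return times are $(5,3),(8,5),(13,8),\ldots$, so this
is the Fibonacci combinatorics. By Corollary \ref{corol:Infinite}, each
$\eps\in\{+,-\}^{\mathbb{N}}$ gives different complex polynomials with these
return times.

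\section*{Appendix}
\setcounter{subsection}{0} \setcounter{thm}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}
\renewcommand{\thethm}{\thesubsection.\arabic{thm}}

\subsection{The winding number}
Consider a holomorphic family of quadratic-like maps $g_c:U'[c]\to U[c]$ over
a Jordan domain $D$, with critical point $0$, whose boundaries move
holomorphically and compatibly with $g_c$. It is {\bf full} if the motion of
$\bdry U$ extends to $\overline D$ and, as $c$ goes once around $\bdry D$, the
point $g_c(0)$ stays on $\bdry U[c]$ and winds once around $0$. These are the
proper families of winding number $1$ of \cite[\S3]{L3}. Straightening such a
family gives a copy of $M$ in $D$ \cite{DH2}.

\begin{prop}\label{prop:Full}
  For $n\geq0$, the maps $g_{n+1}:V^{n+1}\to V^n$, restricted to the pieces,
  form a full family over $\Delta^{n+1}$.
\end{prop}

\pf{} In this proof sectors stand for their pieces. Let $L=f(V^{n+1})$ have
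  depth $m$ and landing time $i$. By Lemma \ref{lemma:Strict},
  $\overline{\Delta^{n+1}}$ lies in a parapiece $D\subset S^n$ of depth $m-1$.
  For $c\in D$ we have $G_c(0)<\eta_m$. Together with Proposition
  \ref{prop:Angles}(1), this shows that $\bdry L$ and $\bdry V^n$ are Jordan
  curves that move holomorphically over $D$, preserving external coordinates.
  The same holds for $\bdry V^{n+1}$ over $\Delta^{n+1}$. As
  $V^{n+1}\Subset V^n$, the maps $g_{n+1}=f_c^{i+1}$ form a quadratic-like
  family there.

  Let $\gamma_c(s)$, $s\in\mathbb{R}/\mathbb{Z}$, be a positive
  parametrization of $\bdry L[c]$ that follows the motion. Let $c(s)$ be the
  point of $\bdry\Delta^{n+1}$ with the same external coordinates. This
  parametrization is positive as well, since both run along the equipotential
  arcs in the direction of increasing angle. By {\bf E1} and {\bf E3} we have
  $\gamma_{c(s)}(s)=c(s)$.

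  For $c\in D$, the map $f_c^i$ takes $L[c]$ conformally onto $V^n[c]$. Hence
  $\psi(c,s)=f_c^i(\gamma_c(s))$ is a positive parametrization of
  $\bdry V^n[c]$, and it winds once around $0$ for each fixed $c$. The
  critical value of the return map at the parameter $c(s)$ is
  $\psi(c(s),s)\in\bdry V^n[c(s)]$. Contract the loop $c(s)$ to a point within
  $\overline{\Delta^{n+1}}$. Since $\psi$ never vanishes, the winding number
  does not change, so it equals $1$.
\QED

\end{document}
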